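\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Growing Jackson networks with arbitrary routing]{Growing Jackson networks with arbitrary routing:\\ A fluid limit down to the last job}
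\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transient behavior of Jackson networks of single-server exponential queues whose size grows with the time horizon. The routing matrix, the loads and the initial state are arbitrary, and arrivals are deterministic or Poisson with arbitrary time dependence. In this generality the fluid model given by the Skorokhod problem is wrong at first order. We prove that the correct model is obtained by letting a station with content $q$ work at the fraction $q/(1+q)$ of its capacity. Up to logarithmic factors, the error is controlled by one parameter, the largest fraction of the horizon that a lone job expects to spend at a single station, and this parameter must be small for the approximation to hold for all inputs. The estimates are multiplicative: after a small time shift, the expected throughput of each station and the expected number of unfinished jobs are given with small relative error, even when they are far below one. As a consequence, the fluid model determines the time at which the last job leaves. This extends Rost's law of large numbers for queues in series to general routing. The proof combines concavity of Poissonized value functions with a replacement estimate that uses only the Green function of one job.
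\end{abstract}

\keywords{Growing Jackson network, fluid limit, emptying time, Skorokhod problem, zero-range process, concavity}

\maketitle

\section{Introduction}

The equilibrium of a Jackson network \cite{Jackson} is given by one formula, whatever the size and topology of the network. Its transient behavior is usually described by a fluid limit. When the number of stations is fixed, this limit solves a Skorokhod problem with reflection matrix $I-P^T$, where $P$ is the routing matrix \cite{HR,CY,Whitt}.

Clarke, Pang and Wu \cite{CPW} asked what the fluid limit is when the number $N$ of stations grows with the time scale. They answered this for open networks with routing probabilities of order $1/N$ that converge, after rescaling, to a kernel of spectral radius less than one. Their limit solves an infinite-dimensional Skorokhod problem. In that regime a job visits a bounded number of stations on average, and networks such as queues in series are excluded.

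For general growing networks, reflection does not give the right answer. Place $n$ jobs at the first of $N$ unit-rate stations in series. Fluid passes instantly through empty stations in the Skorokhod model, which therefore empties at time $n$. When $n$ and $N$ are comparable, the network empties at time $(1+o(1))(\sqrt n+\sqrt N)^2$, by a theorem of Rost \cite{Rost}. Queues of size $O(1)$ are invisible on the fluid scale, but along a long route they add up to a first-order delay.

In this paper we show that one deterministic equation describes both of these cases, and networks of any other topology. With arrival rates $\lambda_i(t)$ and service rates $\mu_i$, it reads
\begin{equation}\label{eq:intro}
q_i'=\lambda_i+\sum_j p_{ji}\,\mu_j\frac{q_j}{1+q_j}-\mu_i\frac{q_i}{1+q_i}.
\end{equation}
Let $\delta$ be the largest expected fraction of the horizon that a job, alone in the network, spends at one station. Theorem \ref{thm:main} compares the network with \eqref{eq:intro}, with error $\delta^{1/10}$ times a logarithmic factor. The constant is absolute. The network may be open or closed, stations may be overloaded, and no convergence, symmetry or reversibility of the routing is assumed. Proposition \ref{prop:converse} shows that smallness of $\delta$ is necessary.

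The comparison is multiplicative, so it remains informative when almost all jobs have left. This leads to Theorem \ref{thm:empty}: the network empties when the total fluid mass falls to order one. A limit theorem for rescaled queue lengths cannot give this, since it does not see a vanishing fraction of the jobs.

The proof works with value functions, which become concave when the initial state is Poissonized. A geometric queue is a Poisson queue with an exponentially distributed intensity. The difference between the two is thus a mean-zero noise in the intensity, and we show that the routing disperses this noise (Lemma \ref{lem:replace}). To show that the network is at least as fast as the fluid, we run a product-form state along a smoothed fluid solution. To show that it is no faster, we let each job travel without waiting until it can be absorbed into a large batch, Poissonize the batches, and dominate the result by an implicit Euler scheme for \eqref{eq:intro}.

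\subsection{Literature Review}
Besides \cite{CPW}, recent work on growing networks includes a further study of the infinite-dimensional Skorokhod problem \cite{CPW2} and a heavy-traffic limit for uniform routing \cite{Atar}. Equation \eqref{eq:intro} is not new. It is a long-standing engineering heuristic, known as the pointwise stationary fluid flow approximation \cite{Agnew,WTB}, and $q/(1+q)$ is a standard clearing function in production planning \cite{Karmarkar}. We are not aware of a published error bound for it on general networks.

A Jackson network is a zero-range process, and continuum versions of \eqref{eq:intro} appear as hydrodynamic limits on lattices; see \cite{KL} and \cite{Rez}. Site disorder in one dimension is treated in \cite{SK,BMRS}, and a reversible random environment in \cite{GJ}. Quantitative estimates for centered walks in dimensions one and two, with jump rates that grow linearly, are proved in \cite{MMM}. These results rely on a specific geometry and concern the bulk of the particles. The emptying time of queues in series is a last passage time \cite{Rost,GW,Joh}. Random routing destroys this representation, and we do not use it.

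Several ingredients of the proof have earlier roots. Monotonicity in the arrival times is classical \cite{BF}, and concavity of throughput goes back to \cite{SY,AT}. Lemma \ref{lem:class} belongs to this tradition; we prove the form that we need and claim no priority for it. Testing an evolving product measure against the backward semigroup is also the starting point of \cite{MMM}. Mollifying subsolutions of a concave equation is an idea of Krylov \cite{Krylov}, and our use of implicit steps follows \cite{CL}.

\subsection{Organization of the Paper}
Section \ref{sec:model} defines the model and states the results. Section \ref{sec:fluid} develops the deterministic fluid equation and relates it to the Skorokhod problem. Section \ref{sec:proofs} proves the approximation theorems. Appendix \ref{sec:app} contains the computations with the generator and the proof of the converse.

\subsection{Definitions and Notation}
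We write $\NN=\{0,1,\dots\}$. Products, quotients and inequalities of vectors are coordinatewise, as is the application of a scalar function. The $\ell^1$ norm is $|x|$, the unit vectors are $e_1,\dots,e_N$, and $e_0=0$. We set
\[
\phi(x)=\frac{x^+}{1+x^+}.
\]
On $\RR_+$ this function is increasing, concave and subadditive, and $\phi(\theta x)\le\theta\phi(x)$ for $\theta\ge1$. For $z\in\RR_+^N$, $\Pi(z)$ is a vector of independent Poisson variables with means $z_i$; if $z$ is random, this is meant conditionally on $z$. For scalars $z,r>0$ we use the standard bounds
\begin{equation}\label{eq:poisson}
\PP(\Pi(z)\le z-r)\le e^{-r^2/(2z)},\qquad \PP(\Pi(z)\ge z+r)\le e^{-r^2/(2(z+r))}.
\end{equation}
The letter $C$ denotes absolute constants, which may change from line to line.

\section{Model and Main Results}\label{sec:model}

\subsection{Jackson Network Model}
There are $N$ single-server stations, and service times at station $i$ are exponential with rate $\mu_i>0$. After service at $i$, a job moves to $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}=1-\sum_{j=1}^Np_{ij}$. The matrix $P=(p_{ij})_{i,j=1}^N$ is any substochastic matrix, and $R=I-P^T$.

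Let $A_i(t)$ count the external arrivals to $i$ up to time $t$, the initial queue being counted as arriving at time $0$. We assume that $A$ is the sum of a deterministic finite collection of arrivals and a Poisson process with an arbitrary finite intensity measure on $\{1,\dots,N\}\times[0,\infty)$, independent of services and routing. We call $A$ the \emph{input} and put $\alpha(t)=\E A(t)$, with $\alpha(t)=0$ for $t<0$. Constant-rate Poisson arrivals are covered by switching them off after the period of interest.

Let $Q_i(t)$ be the queue length at $i$, and $D_i(t)$ the number of service completions at $i$ up to time $t$. The number of unfinished jobs and the emptying time are
\[
U(t)=|Q(t)|+|A(\infty)-A(t)|,\qquad \tau=\inf\{t\ge0:U(t)=0\}.
\]

\begin{definition}
The \emph{fluid model} is the solution $d$ of
\begin{equation}\label{eq:fluid}
d'(t)=\mu\,\phi(q(t)),\qquad q(t)=\alpha(t)-Rd(t),\qquad d(t)=0\ \text{ for }t\le0 .
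\end{equation}
Its unfinished mass is $u(t)=|q(t)|+|\alpha(\infty)-\alpha(t)|=|\alpha(\infty)|-\sum_ip_{i0}d_i(t)$.
\end{definition}

Equation \eqref{eq:fluid} is \eqref{eq:intro} in integrated form. It has a unique solution, and $q\ge0$; see Section \ref{sec:fluid}.

\subsection{Scaling Assumptions}
Let $p_t(i,j)$ be the probability that a \emph{lone job}, started at $i$ in an otherwise empty network without arrivals, is at $j$ at time $t$. By the strong Markov property,
\begin{equation}\label{eq:green}
\int_{r}^{r+t}p_{r'}(j,i)\,dr'\le\int_0^tp_{r'}(i,i)\,dr',\qquad r,t\ge0 .
\end{equation}
Fix a horizon $T>0$. Our estimates involve two parameters,
\[
\delta=\max_i\frac1T\int_0^Tp_t(i,i)\,dt,\qquad \Lambda\ge\log\big(e+T|\mu|+|\alpha(\infty)|\big),
\]
where $\Lambda$ is any number satisfying the inequality. The estimates are useful when $\delta$ is smaller than a fixed negative power of $\Lambda$. For example, $\delta\le1/(T\min_i\mu_i)$ in every feedforward network. For a fixed irreducible finite-range walk on a discrete torus of side $n$, with unit rates and $T\le n^2$, one has $\delta=O(T^{-1/2})$.

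\subsection{Convergence}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*\ge1$ with the following property. For any network, input and horizon, put
\[
\eta=C_*\Lambda^{6/5}\delta^{1/10}.
\]
If $\eta\le1/2$, then for every station $i$ and every $t\in[0,T]$,
\begin{gather}
(1-\eta)\,d_i(t-\eta T)-e^{-\Lambda}\le\E D_i(t)\le(1+\eta)\,d_i(t+\eta T)+e^{-\Lambda},\label{eq:mainD}\\
(1-\eta)\,u(t+\eta T)-e^{-\Lambda}\le\E U(t)\le(1+\eta)\,u(t-\eta T)+e^{-\Lambda},\label{eq:mainU}\\
\E\big[U(t)(U(t)-1)\big]\le(1+\eta)\,u(t-\eta T)^2+e^{-\Lambda}.\label{eq:mainU2}
\end{gather}
\end{theorem}

The second theorem transfers these estimates to the last job.

\begin{theorem}\label{thm:empty}
Put $\kappa=\sqrt{\eta\Lambda}$ and suppose that $\kappa\le1/8$. Then for every $t\in[0,T/2]$,
\[
\phi\big(u(t+4\kappa T)\big)-C\kappa-2e^{-\Lambda}\le\PP(\tau>t)\le(1+\eta)\,u(t-\eta T)+e^{-\Lambda}.
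\]
\end{theorem}

\begin{coro}\label{cor:lln}
Consider a sequence of networks and inputs, and times $t_n>0$. Suppose that $\delta_n\Lambda_n^{22}\to0$ for the horizons $T_n=4t_n$.
\begin{enumerate}
\item[(i)] If $u_n((1-\gamma)t_n)\to\infty$ and $u_n((1+\gamma)t_n)\to0$ for every $\gamma\in(0,1)$, then $\tau_n/t_n\to1$ in probability.
\item[(ii)] If $\tau_n/t_n\to1$ in probability, then $\inf\{t\ge0:u_n(t)\le1/2\}/t_n\to1$.
\end{enumerate}
\end{coro}

Thus, under the condition on $\delta_n$, any law of large numbers for the emptying time is the one predicted by the fluid model. To pass from expected throughputs to sample paths, we use the following bound.

\begin{prop}\label{prop:var}
For every network and input, $\Var D_i(t)\le(1+2\delta\mu_iT)\,\E D_i(t)$ for all $t\le T$.
\end{prop}

\begin{coro}\label{cor:path}
Under the assumptions of Theorem \ref{thm:main}, for every station $i$,
\[
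\E\sup_{0\le t\le T}|D_i(t)-d_i(t)|\le C\eta\,\mu_iT .
\]
\end{coro}

The parameter $\delta$ cannot be dispensed with in any network.

\begin{prop}\label{prop:converse}
For every network and horizon there is a station $i$ such that, if the input is a single job placed at $i$ at time $0$, then
\[
\sup_{0\le t\le T}|\E D_i(t)-d_i(t)|\ge\frac{\delta^3}{16}\,\mu_iT .
\]
\end{prop}

\begin{remark}
Consider $L$ layers of $W$ unit-rate stations. Jobs pass from each layer to the next by an arbitrary doubly stochastic matrix and leave after the last layer. Each station of the first layer starts with $n$ jobs, where $n/L$ tends to a positive constant and $\log W\le L^{1/30}$. Then $\tau/t_*\to1$ in probability, with $t_*=(\sqrt n+\sqrt L)^2$, whatever the connections between the layers.

Indeed, the fluid solution is constant on layers, so $u=Wu^{(1)}$, where $u^{(1)}$ corresponds to $W=1$. For $W=1$, Rost's theorem gives $\E U((1-\gamma)t_*)\to\infty$, and $\PP(\tau>(1+\gamma)t_*)$ decays exponentially in $L$ \cite{Joh}. Apply \eqref{eq:mainU} to this network with $T=4t_*$ and $\Lambda=2L^{1/30}$. It gives $u^{(1)}((1-2\gamma)t_*)\to\infty$ and $u^{(1)}((1+2\gamma)t_*)=o(1/W)$. Since $\delta\le1/T$, Corollary \ref{cor:lln}(i) applies.
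\end{remark}

\begin{remark}
Some dependence on $\Lambda$ is unavoidable in Theorem \ref{thm:empty}. Take $\lceil e^n\rceil$ unit-rate stations in parallel, each with $n$ jobs, so that $\delta\le1/T$. The fluid mass reaches $1/2$ at time $(2+o(1))n$. By Cram\'er's theorem, $\tau/n$ tends to the root $x\approx3.15$ of $x-\log x=2$. We have not optimized the exponents. In the dense regime of \cite{CPW}, the rate obtained there is better than ours.
\end{remark}

\section{A Smoothed Reflection Mapping}\label{sec:fluid}

\subsection{Definition and Characterization}
Since $\phi$ is bounded and Lipschitz, \eqref{eq:fluid} has a unique solution. While $q_i\le0$, the function $d_i$ is constant and $q_i$ cannot decrease. Hence $q\ge0$.

A locally Lipschitz $y\colon[0,\infty)\to\RR^N$ with $y(0)=0$ is a \emph{subsolution} if $y'\le\mu\phi(\alpha-Ry)$ a.e., and a \emph{supersolution} if the reverse inequality holds. The next lemma identifies $d$ as the greatest subsolution, in analogy with the least-element description of the Skorokhod regulator.

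\begin{lemma}\label{lem:fluid}
\begin{enumerate}
\item[(i)] Subsolutions lie below $d$, and supersolutions lie above $d$.
\item[(ii)] $d(t+r)-d(t)\le\delta T\,u(t)\,\mu$ for $t\in\RR$ and $0\le r\le T$.
\item[(iii)] Adding $z\in\RR_+^N$ to $\alpha$ on $[0,\infty)$ increases $d(t)$ by at most $t|z|\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y$ be a subsolution. Where $y_i>d_i$ we have $(y_i-d_i)'\le\mu_i\sum_jp_{ji}(y_j-d_j)^+$ a.e. Gronwall's inequality gives $|(y-d)^+|=0$. Supersolutions are treated in the same way.

(ii) We may assume $t\ge0$. Restart the equation at time $t$; the new input has total mass $u(t)$. Since $\phi(x)\le x$ on $\RR_+$, the solution of the linear equation, with $\phi$ replaced by the identity, is a supersolution. It describes independent lone jobs, so \eqref{eq:green} gives the bound.

(iii) Let $d^z$ be the solution for the constant input $z$. Its total content is at most $|z|$, so $d^z(t)\le t|z|\mu$. By subadditivity, $d+d^z$ is a supersolution for $\alpha+z$.
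\end{proof}

\subsection{Relation to the Skorokhod Problem}
Suppose that $P$ has spectral radius less than one. The Skorokhod regulator $Y$ is the least nonnegative nondecreasing function with $\alpha(t)-R\mu t+RY(t)\ge0$; see \cite[Section 14.2]{Whitt}. The classical fluid throughput is $d^0(t)=\mu t-Y(t)$. When routes are short, Corollary \ref{cor:path} and the next result recover a limit of Skorokhod type.

\begin{prop}
Let $\Delta=\max_i(R^{-1}\one)_i/(\mu_iT)$. Then $\delta\le\Delta$, and $0\le d^0-d\le2\sqrt\Delta\,\mu T$ on $[0,T]$.
\end{prop}

\begin{proof}
The first claim holds because $\int_0^\infty p_t(i,i)\,dt=(R^{-1})_{ii}/\mu_i$. The function $\mu t-d(t)$ is a feasible regulator, so $d\le d^0$. The running maximum of $d^0$ also yields a feasible regulator, so $d^0$ is nondecreasing, with slope at most $\mu$.

We may assume $n=\Delta^{-1/2}>1$. Put $y=(1-1/n)(d^0-nR^{-1}\one)^+$. Where $y_i>0$ we have $(\alpha-Ry)_i\ge n-1$, and $y_i'\le(1-1/n)\mu_i=\mu_i\phi(n-1)$. Hence $y$ is a subsolution, and $d\ge y\ge d^0-\mu T/n-n\Delta\mu T$.
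\end{proof}

\section{Proofs for Convergence Results}\label{sec:proofs}

\subsection{Parameters and Smoothing}
By rescaling time we take $T=1$. By delaying the input by $1-t$, it suffices to prove Theorem \ref{thm:main} for $t=1$.

Let $\ell=C_0\Lambda$, where the absolute constant $C_0\ge1$ is chosen at the end. Let $\eps$ be the smallest number such that $\eps^{10}\ge\delta\ell^2$ and $K=\eps^{-2}$ is an integer. Put
\[
h=\eps^2,\qquad \sigma=\eps^3/12,\qquad M=\ell/\eps^2,\qquad \rho=\ell\eps .
\]
We choose $C_*$ after $C_0$, so we may assume that $\rho/\eta$, and hence $\rho$ and $\eps$, are as small as we wish. Since $p_t(i,i)\ge e^{-\mu_it}$, we have $\delta\ge1/(1+\mu_i)$. It follows that $\mu_i\ge1$ and that $N$, $|\mu|$, $|\alpha(\infty)|$, $1/\eps$ and $\ell$ are all at most $e^\Lambda$.

The symbol $\err$ denotes any quantity of size at most $e^{C\Lambda-\ell/C}$, where $C$ does not depend on $C_0$. We call such quantities \emph{negligible}. They remain negligible after multiplication by $e^{C\Lambda}$ and after taking square roots.

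For a function $w$ on $\RR$ define
\[
\overline w=\chi*w,\qquad \chi(t)=\frac1{2\eps}e^{-|t-\rho|/\eps}.
\]
The density $\chi$ has mass $e^{-\ell}$ outside $[0,2\rho]$, and $\chi(t)\le e^{|t-r|/\eps}\chi(r)$. In particular, for bounded $w\ge0$,
\begin{equation}\label{eq:loglip}
-\overline w/\eps\le\overline w{}'\le\overline w/\eps .
\end{equation}

\begin{lemma}\label{lem:relaxed}
Let $w\colon\RR\to\RR_+^N$ be nondecreasing and Lipschitz, zero on $(-\infty,0]$ and constant after time $1+3\rho$, with $|w(\infty)|\le e^{C\Lambda}$. If
$\overline w{}'\le e^{C\eps}\mu\phi(\overline\alpha-R\overline w)$, then $w(\infty)\le d(1+C'\rho)+\err$ for an absolute constant $C'$.
\end{lemma}

\begin{proof}
We have $\overline\alpha\le\alpha+e^{-\ell}\alpha(\infty)$ and $\overline w(0)\le e^{-\ell}w(\infty)$. Therefore $y(t)=\overline w(e^{-C\eps}t)-\overline w(0)$ is a subsolution for the input $\alpha+z$, where $z=e^{-\ell}\alpha(\infty)+P^T\overline w(0)$ is negligible. Apply Lemma \ref{lem:fluid}(i) and (iii), and use $\overline w(1+5\rho)\ge(1-e^{-\ell})w(\infty)$.
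\end{proof}

\subsection{Value Functions}
We treat throughputs and unfinished jobs together. Fix a reward vector $c$ and a sign $s$, with either
\[
c=e_i,\ s=+1\qquad\text{or}\qquad c=0,\ s=-1 .
\]
For $f\colon\NN^N\to\RR$ let $\nabla_jf(x)=f(x+e_j)-f(x)$, and put
\[
\Gamma f=c+(P-I)\nabla f,\qquad \cL f(x)=\sum_j\mu_j1_{\{x_j>0\}}\,\Gamma_jf(x-e_j).
\]
Thus $\Gamma_jf$ is the expected gain from one service completion at $j$. For the network without arrivals, $S_tf(x)=\E_x[f(Q(t))+\ip c{D(t)}]$ solves $\partial_tS_tf=\cL S_tf$.

Let $\cK$ be the class of functions $f$ with $\|\nabla f\|=\sup_{j,x}|\nabla_jf(x)|<\infty$ such that, at every point,
\[
s\nabla f\ge0,\qquad\Gamma f\ge0,\qquad(\nabla_j\nabla_kf)_{j,k}\ \text{is negative semidefinite}.
\]
This class is closed under the shifts $f\mapsto f(\cdot+e_j)$ and under averages. The next lemma is proved in Appendix \ref{app:class}.

\begin{lemma}\label{lem:class}
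If $f\in\cK$, then $S_tf\in\cK$ and $\|\nabla S_tf\|\le\|\nabla f\|+t|\mu|$. Moreover, $S_t(f(\cdot+e_j))\le(S_tf)(\cdot+e_j)$.
\end{lemma}

We use three terminal functions, all in $\cK$. For $s=+1$ we take $f=0$. For $s=-1$ we take $f(x)=-|x|$ or $f(x)=-\psi(|x|)$, where $\psi(0)=0$ and $\psi(n+1)-\psi(n)=2\min(n,\lceil10e^\Lambda\rceil)$. Note that $\psi(n)\le n(n-1)$, with equality for $n\le10e^\Lambda$. For any finite collection $A$ of arrivals, independent of the services and routing, define
\[
V[A]=\E\big[\ip c{D(1)}+f\big(Q(1)+A(\infty)-A(1)\big)\big].
\]
In the three cases $V[A]$ equals $\E D_i(1)$, $-\E U(1)$ and $-\E\psi(U(1))$. Given the arrivals, $V[A]$ is obtained by applying shifts and operators $S_r$ to $f$ and evaluating at $0$. Lemma \ref{lem:class} therefore gives the following properties.
\begin{enumerate}
\item[(V1)] The value depends only on the entry station of each job and on the time it has left before the horizon, counted as $0$ for late arrivals. It is nondecreasing in each of these times.
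\item[(V2)] Adding a job increases $sV$ by an amount in $[0,e^{C\Lambda}]$.
\item[(V3)] The value is concave in the number of jobs arriving at a given station at a given time.
\end{enumerate}

For $f\in\cK$ and $z\in\RR_+^N$ let $\hat f(z)=\E f(\Pi(z))$. The gradient of $\hat f$ is $\E\nabla f(\Pi(z))$ and its Hessian has entries $\E\nabla_j\nabla_kf(\Pi(z))$. Hence $\hat f$ is concave.

\subsection{Replacing Poisson Queues by Geometric Queues}
Let $\xi$ be a vector of independent mean-one exponential variables. Given $f\in\cK$ with $\|\nabla f\|\le e^{C\Lambda}$ and vectors $0\le m\le z$, we use the notation
\begin{equation}\label{eq:notation}
\zeta=m(\xi-\one),\quad Z=z+\zeta,\quad X=\Pi(Z),\quad g=\nabla\hat f(Z),\quad \Gamma=c+(P-I)g .
\end{equation}
Then $sg\ge0$, $\Gamma\ge0$ and $\E\Gamma=\E\Gamma f(X)$. For every vector $a$,
\begin{equation}\label{eq:parts}
\ip g{Ra}=\ip{c-\Gamma}a .
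\end{equation}
The coordinates of $X$ are independent, and $X_j$ is the sum of a geometric variable $G_j$ with mean $m_j$ and an independent Poisson variable with mean $z_j-m_j$.

\begin{lemma}\label{lem:geom}
We have $\E\cL f(X)\ge\ip{\mu\phi(m)}{\E\Gamma}$. If $m_j=z_j1_{\{z_j\le M\}}$ for all $j$, then also
\[
\E\cL f(X)\le e^{2\eps}\ip{\mu\phi(z)}{\E\Gamma}+\err .
\]
\end{lemma}

\begin{proof}
Since $\PP(G_j=k+1)=\phi(m_j)\PP(G_j=k)$,
\[
\E\big[1_{\{G_j>0\}}\Gamma_jf(X-e_j)\big]=\phi(m_j)\,\E\Gamma_j .
\]
As $X_j\ge G_j$ and $\Gamma f\ge0$, this proves the first claim. It also handles the stations with $z_j\le M$ in the second, where $X_j=G_j$.

If $z_j>M$, then $X_j$ is Poisson, and $\PP(X_j=k+1)\le(1+\eps)\PP(X_j=k)$ whenever $k+1\ge z_j/(1+\eps)$. The other values of $k+1$ have total probability at most $e^{-\ell/8}$ by \eqref{eq:poisson}. Finally, $1+\eps\le e^{2\eps}\phi(z_j)$.
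\end{proof}

The following estimate is the central step. Its main hypothesis says that the net inflow to each station during a time $h$ is at most comparable to the mass stored there.

\begin{lemma}\label{lem:replace}
In the notation \eqref{eq:notation}, suppose that $a\in\RR_+^N$ satisfies
\begin{equation}\label{eq:regular}
-Ra\le2z/h,\qquad a\le2\mu\min(z,\one),\qquad\mu m\le2Ma .
\end{equation}
Then
\[
-\E\ip g\zeta\le\sigma h\ip a{c+\E\Gamma}+3\sigma s\ip z{\E g}+\err .
\]
\end{lemma}

\begin{proof}
If $z_i=0$, then \eqref{eq:regular} gives $a_i=m_i=0$ and $p_{ji}a_j=0$ for all $j$. Let $B$ be the restriction of $R\diag(a)+3\diag(z)/h$ to the set $\{i:z_i>0\}$, and extend vectors on this set by zero. The off-diagonal entries of $B$ are nonpositive, and $B\one\ge z/h>0$. By the maximum principle for such matrices,
\[
B^{-1}\ge0,\qquad B^{-1}z\le h\one,\qquad (B^{-1})_{ij}\le(B^{-1})_{jj}.
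\]

We next bound the diagonal. Let $w=B^{-1}e_j$ and $v=aw/\mu$. Then $R(\mu v)+3zw/h=e_j$ and $v\le2zw\le 3zw/h$, so $(I+R\diag(\mu))v\le e_j$. The inverse of $I+R\diag(\mu)$ has the nonnegative $(i,j)$ entry $\int_0^\infty e^{-t}p_t(j,i)\,dt$. By \eqref{eq:green}, $v_j\le\delta/(1-e^{-1})\le2\delta$. Hence
\[
(B^{-1})_{ij}\,m_j\le w_jm_j\le2Mv_j\le4M\delta .
\]

Put $y=-B^{-1}\zeta$. We have shown that $y_i/h=-\sum_j\omega_j(\xi_j-1)$, with $\sum_j\omega_j\le1$ and $0\le\omega_j\le\omega:=4M\delta/h$. Since $\E e^{r(\xi_j-1)}\le e^{r^2}$ for $|r|\le1/2$, Chernoff's bound with parameter $\sigma/(2\omega)$ gives
\[
\PP(|y_i|>\sigma h)\le2e^{-\sigma^2/(4\omega)}=2e^{-\eps^{10}/(2304\,\ell\delta)}\le2e^{-\ell/2304}.
\]
So, outside an event of negligible probability, $|y_i|\le\sigma h$ for all $i$. In that case $-\zeta=R(ay)+3zy/h$ and \eqref{eq:parts} give
\[
-\ip g\zeta=\ip{c-\Gamma}{ay}+\frac3h\ip g{zy}\le\sigma h\ip a{c+\Gamma}+3\sigma s\ip zg .
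\]
The right side is always nonnegative. The exceptional event contributes $\err$ by the Cauchy--Schwarz inequality, because $|g_j|\le e^{C\Lambda}$ and $m_j\le4M$.
\end{proof}

\subsection{The Network Is Not Slower than the Fluid}

\begin{prop}\label{prop:lower}
We have
\begin{gather*}
\E D_i(1)\ge e^{-C\eps}d_i(1-C\rho)-\err,\\
\E U(1)\le e^{C\eps}u(1-C\rho)+\err,\qquad
\E\psi(U(1))\le e^{C\eps}u(1-C\rho)^2+\err .
\end{gather*}
\end{prop}

\begin{proof}
\emph{Step 1: a slowly varying reference state.}
Let $d^\circ,q^\circ,\alpha^\circ,u^\circ$ denote $d,q,\alpha,u$ evaluated at $e^{-3\eps}t$. For $t\in[0,1]$ put $\gamma(t)=e^{-s\eps t}$ and
\[
z=\gamma\,\overline{q^\circ},\qquad a=\gamma\,\overline{d^\circ}{}',\qquad\lambda=\gamma\,\overline{\alpha^\circ}{}' .
\]
Then $z'=\lambda-Ra-s\eps z$. By Jensen's inequality,
\[
v:=e^\eps a/\mu=e^{-2\eps}\gamma\,\overline{\phi(q^\circ)}\le e^{-\eps}\phi(z).
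\]
Define $m=v/(\one-v)$, so that $\phi(m)=v$ and $m\le z$. We have $1-v_j\ge\eps/2$, and \eqref{eq:loglip} gives $|v_j'|\le2v_j/\eps$. Therefore
\begin{equation}\label{eq:mprime}
|m_j'|\le4m_j/\eps^2 .
\end{equation}
Moreover $-Ra\le\gamma\,\overline{q^\circ}{}'\le z/\eps$, $a\le\mu\phi(z)$ and $\mu m\le2e^\eps a/\eps$. Thus \eqref{eq:regular} holds at each time.

\emph{Step 2: a reference input.}
Let $A^*$ be the Poisson input with rate $\gamma(t\wedge1)\,\overline{\alpha^\circ}{}'(t)$ on $(0,\infty)$. We claim that
\begin{equation}\label{eq:refinput}
V[A^*]\le V[A]+\err .
\end{equation}
First replace each deterministic batch of $A$ by a Poisson batch with the same mean. By (V3) this does not increase $V$. Next move each arrival from its time $t$ to $e^{3\eps}t+r$, where the shifts $r$ are independent with density $\chi$, and discard arrivals at negative times. The expected number of jobs with $r<0$ is negligible, and the other jobs are delayed. By (V1) and (V2), $V$ increases by at most $\err$. The input is now Poisson with rate $\overline{\alpha^\circ}{}'$. Multiplying this rate by $\gamma(t\wedge1)$ removes jobs if $s=+1$ and adds jobs if $s=-1$. By (V2) this proves \eqref{eq:refinput}.

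\emph{Step 3: comparison.}
Let $f_t(x)$ be the expected reward after time $t$, including the terminal term, under the input $A^*$ given $Q(t)=x$. Then $f_t\in\cK$ and
\[
\partial_tf_t+\cL f_t+\ip\lambda{\nabla f_t}=0,\qquad f_1=\E f(\cdot+\Pi(b)),\qquad b=\gamma(1)\big(\alpha(\infty)-\overline{\alpha^\circ}(1)\big).
\]
Use \eqref{eq:notation} with $f_t$, $z(t)$, $m(t)$ and one fixed $\xi$, and let $\Theta(t)=\E\hat f_t(Z(t))$. In the derivative the terms with $\lambda$ cancel, leaving
\[
\Theta'=-\E\cL f_t(X)-\ip{\E g}{Ra}-\eps s\ip z{\E g}+\sum_jm_j'\,\E[g_j(\xi_j-1)] .
\]
By concavity $g_j$ is nonincreasing in $\xi_j$, so $\E[g_j(\xi_j-1)]\le0$. By \eqref{eq:mprime}, the last sum is at most $-4\eps^{-2}\E\ip g\zeta$. Lemmas \ref{lem:geom} and \ref{lem:replace}, together with \eqref{eq:parts} and $4\sigma/\eps^2=\eps/3$, now give
\[
\Theta'\le-e^\eps\ip a{\E\Gamma}-\ip a{c-\E\Gamma}+\frac{\eps h}3\ip a{c+\E\Gamma}+\err\le-(1-\eps)\ip ca+\err .
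\]
Since $|z(0)|\le e^{-\ell}|\alpha(\infty)|$, we have $\Theta(0)\le f_0(0)+\err=V[A^*]+\err$. Hence
\begin{equation}\label{eq:lower}
V[A]\ge(1-\eps)\int_0^1\ip c{a(t)}\,dt+\E f\big(\Pi(Z(1)+b)\big)-\err .
\end{equation}

\emph{Step 4: the three terminal functions.}
For $s=+1$ we have $\int_0^1a\ge e^{-\eps}(\overline{d^\circ}(1)-\overline{d^\circ}(0))\ge e^{-\eps}d^\circ(1-2\rho)-\err$, which gives the first claim.

For $s=-1$, the total intensity $|Z(1)+b|$ has mean
\[
w=e^\eps\,\overline{u^\circ}(1)\le e^\eps u^\circ(1-2\rho)+\err
\]
and variance $\sum_jm_j(1)^2$. So \eqref{eq:lower} gives $\E U(1)\le w+\err$ and $\E\psi(U(1))\le w^2+\sum_jm_j(1)^2+\err$. By \eqref{eq:loglip} and Lemma \ref{lem:fluid}(ii),
\[
\overline{d^\circ}{}'(1)\le\frac e\eps\big(\overline{d^\circ}(1+\eps)-\overline{d^\circ}(1)\big)\le\frac{e\delta}\eps\,\overline{u^\circ}(1)\,\mu .
\]
Thus $m_j(1)\le2eM\delta w/\eps\le\eps w$. Since $|m(1)|\le w$, we conclude that $\sum_jm_j(1)^2\le\eps w^2$.
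\end{proof}

\subsection{The Network Is Not Faster than the Fluid}

\begin{prop}\label{prop:upper}
We have $\E D_i(1)\le e^{C\eps}d_i(1+C\rho)+\err$ and $\E U(1)\ge e^{-C\eps}u(1+C\rho)-\err$.
\end{prop}

\begin{proof}
Here $f$ is linear: $f=0$ if $s=+1$, and $f(x)=-\sum_jx_j$ if $s=-1$.

\emph{Step 1: collecting the jobs into batches.}
For $0\le k<K$, the \emph{cell} $(j,k)$ is station $j$ during the interval $[kh,(k+1)h)$. Let $\cC$ be a random set that contains each cell independently, with a probability $\pi_{jk}$ to be chosen. From its arrival, let every job of $A$ move as an independent lone job, independently of $\cC$. Stop it the first time it is in a cell of $\cC$.

Let $n_{jk}$ be the number of jobs stopped in $(j,k)$. Let $\nu_{jk}$ be the expected number of jobs that enter $(j,k)$ without having been stopped earlier. Whether a job does so does not depend on whether $(j,k)\in\cC$, so $\E n_{jk}=\pi_{jk}\nu_{jk}$. Each $\nu_{jk}$ is a polynomial in $\pi$. By Brouwer's theorem we can choose $\pi$ so that $\pi_{jk}=\min\{1,(\nu_{jk}/M-1)^+\}$ for all cells. Then
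\begin{equation}\label{eq:brouwer}
M\pi_{jk}\le\E n_{jk},\qquad(1-\pi_{jk})\nu_{jk}\le2M .
\end{equation}

Let $W(t)$ be the vector counting the unstopped jobs at each station, and $Y(t)$ their service completions up to time $t\wedge1$. Let $A^\dagger(t)$ count the jobs stopped by time $t$. Put $x(t)=\E W(t)$ on $[0,1)$ and $x(t)=0$ elsewhere. Then
\begin{equation}\label{eq:free}
(\E Y)'=\mu x,\qquad x\le\alpha-R\,\E Y-\E A^\dagger .
\end{equation}
The vector $x_*=\alpha(\infty)-R\,\E Y(\infty)-\E A^\dagger(\infty)$ is the mean of $W(1)+A(\infty)-A(1)$. A job that enters a cell spends expected time at most $\delta$ in it. So \eqref{eq:brouwer} gives $\int_{kh}^{(k+1)h}x_j\le2M\delta$, and therefore
\begin{equation}\label{eq:sparse}
\overline x_j\le2e^{\eps}M\delta/h\le\eps .
\end{equation}

Feed the stopped jobs into an independent copy of the network, with queue lengths $Q^\dagger$ and service counts $D^\dagger$. The process $W+Q^\dagger$ has input $A$ and routing $P$. Its service rate at $j$ is $\mu_j(W_j+1_{\{Q^\dagger_j>0\}})$, which is at least $\mu_j1_{\{W_j+Q_j^\dagger>0\}}$. Condition on $A$ and $\cC$, and let $f_t\in\cK$ be the value function of the original network for these arrivals. Since $\Gamma f_t\ge0$, the process $f_t(W+Q^\dagger)+\ip c{Y+D^\dagger}$ is a submartingale on $[0,1]$. By linearity of $f$,
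\begin{equation}\label{eq:split}
V[A]\le\ip c{\E Y(\infty)}+f(x_*)+V[A^\dagger].
\end{equation}

\emph{Step 2: Poissonizing the batches.}
Put $\beta=1-3s\sigma$ and $\theta=e^{3s\eps}$. Note that $e^{-\eps}\le\beta^k\le e^\eps$ for $k\le2K$. Let
\[
b^\circ_{jk}=\big((1+s\eps)n_{jk}+s\eps M1_{\{(j,k)\in\cC\}}\big)^+ .
\]
By \eqref{eq:brouwer}, $\E b^\circ_{jk}\le(1+2\eps)\E n_{jk}$ if $s=+1$, and $\E b_{jk}^\circ\ge(1-2\eps)\E n_{jk}$ if $s=-1$. We can therefore multiply $b^\circ_{jk}$ by a deterministic factor, in $[1,2]$ if $s=+1$ and in $[0,1]$ if $s=-1$, to obtain $b_{jk}$ with
\begin{equation}\label{eq:meanb}
\E b_{jk}=\theta\beta^{-k}\,\E n_{jk}.
\end{equation}
From now on $n_k$ and $b_k$ denote the vectors $(n_{jk})_j$ and $(b_{jk})_j$. By \eqref{eq:poisson}, $s(\Pi(b_{jk})-n_{jk})\ge0$ except with probability $e^{-\ell/4}$. Let $A^\ddagger$ consist of the batches $\Pi(b_k)$ at the times $kh$. Advance each job of $A^\dagger$ to the start of its cell, and then add or remove jobs. By (V1), (V2) and the Cauchy--Schwarz inequality on the exceptional event,
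\begin{equation}\label{eq:batches}
V[A^\dagger]\le V[A^\ddagger]+\err .
\end{equation}

\emph{Step 3: an implicit scheme.}
Let $K'=K+\lceil\rho/h\rceil\le2K$, and put $b_k=0$ for $k\ge K$. Replace the time steps by independent exponential variables with mean $h$: batch $k$ arrives after $k$ steps, and the horizon is reached after $K'$ steps. A sum of at most $2K$ such steps falls short of its mean by $\rho$ with probability at most $e^{-\rho^2/(4h)}\le e^{-\ell/4}$. So, except with negligible probability, every batch has at least as much time left as before. Conditionally on $(b_k)$, define functions in $\cK$ by $f_{K'}=f$ and
\[
f_k=\int_0^\infty h^{-1}e^{-r/h}\,S_r\big[\E f_{k+1}(\cdot+\Pi(b_{k+1}))\big]\,dr .
\]
Their gradients are bounded by $1+2|\mu|$, and the value of the randomized system is $\hat f_0(b_0)$. By (V1),
\begin{equation}\label{eq:random}
V[A^\ddagger]\le\E\hat f_0(b_0)+\err .
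\end{equation}
In the rest of this step, expectations are conditional on $(b_k)$. Integration by parts gives the resolvent identity
\begin{equation}\label{eq:resolvent}
f_k-h\cL f_k=\E f_{k+1}(\cdot+\Pi(b_{k+1})).
\end{equation}

Put $z_{-1}=0$, and for $0\le k<K'$ choose $z_k\in\RR_+^N$ with
\begin{equation}\label{eq:scheme}
\beta z_k+hRa_k=z_{k-1}+b_k,\qquad a_k=e^{3\eps}\mu\phi(z_k).
\end{equation}
To see that this is possible, given $a\ge0$ solve $\beta z+he^{3\eps}\mu\phi(z)=z_{k-1}+b_k+hP^Ta$ coordinatewise. The map $a\mapsto e^{3\eps}\mu\phi(z)$ is continuous, monotone and bounded, so its iterates from $0$ converge to a fixed point.

Use \eqref{eq:notation} with $f_k$, $z=z_k$, and $m$ as in the second part of Lemma \ref{lem:geom}. By \eqref{eq:scheme}, the conditions \eqref{eq:regular} hold with $a=a_k$. The concave function $\hat f_k$ lies below its tangent plane at $Z$. With \eqref{eq:parts} and Lemma \ref{lem:replace}, this gives
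\begin{align*}
\hat f_k(z_{k-1}+b_k)&\le\E\hat f_k(Z)+h\ip{\E g}{Ra_k}-3s\sigma\ip{\E g}{z_k}-\E\ip g\zeta\\
&\le\E\hat f_k(Z)+h(1+\sigma)\ip c{a_k}-h(1-\sigma)\ip{a_k}{\E\Gamma}+\err .
\end{align*}
On the other hand, \eqref{eq:resolvent}, Jensen's inequality and Lemma \ref{lem:geom} give
\[
\E\hat f_k(Z)=\E\hat f_{k+1}(Z+b_{k+1})+h\,\E\cL f_k(X)\le\hat f_{k+1}(z_k+b_{k+1})+he^{-\eps}\ip{a_k}{\E\Gamma}+\err .
\]
Since $e^{-\eps}\le1-\sigma$, the terms with $\Gamma$ can be dropped. Summing over $k$,
\begin{equation}\label{eq:telescope}
\hat f_0(b_0)\le(1+\sigma)h\sum_{k<K'}\ip c{a_k}+f(z_{K'-1})+\err .
\end{equation}

\emph{Step 4: return to the fluid model.}
We now average over $(b_k)$. Put $\tilde z_k=\theta^{-1}\beta^{k+1}\E z_k$ and $\tilde a_k=\theta^{-1}\beta^k\E a_k$. By \eqref{eq:meanb}, \eqref{eq:scheme} and Jensen's inequality,
\[
\tilde z_k+hR\tilde a_k=\tilde z_{k-1}+\E n_k,\qquad\tilde a_k\le e^{C\eps}\mu\phi(\tilde z_k),
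\]
where $n_k=0$ for $k\ge K$. Let $I_k=[(k+1)h,(k+2)h)$. Let $y$ be the continuous function with $y(0)=0$ that has slope $\tilde a_k$ on $I_k$ for $0\le k<K'$ and slope zero elsewhere. Put $\tilde q=\E A^\dagger-Ry$.

On $I_k$ we have $\E A^\dagger\ge\sum_{l\le k}\E n_l$. Hence $\tilde q$ dominates there the linear interpolation from $\tilde z_{k-1}$ to $\tilde z_k$. After time $(K'+1)h\le1+3\rho$ it equals $\tilde z_{K'-1}$. Thus $\tilde q\ge\sum_k\tilde z_kT_k$, where $T_k$ is the tent function of height one on $I_k\cup I_{k+1}$. The functions $T_k$ and $1_{I_k}$ have the same integral, and $\chi$ varies by at most a factor $e^{2\eps}$ over an interval of length $2h$. So $\overline{1_{I_k}}\le e^{2\eps}\,\overline{T_k}$, and Jensen's inequality yields
\[
\overline y{}'\le e^{C\eps}\mu\,\phi\Big(\sum_k\tilde z_k\overline{1_{I_k}}\Big)\le e^{C\eps}\mu\,\phi\big(\overline{\tilde q}\big).
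\]

Let $w=y+\E Y$. For scalars $r\ge0$ and $0\le r'\le1$ one has $\phi(r)+r'\le(1+2r')\phi(r+r')$. By \eqref{eq:free} and \eqref{eq:sparse},
\[
\overline w{}'\le e^{C\eps}\mu\,\phi\big(\overline{\tilde q}+\overline x\big)\le e^{C\eps}\mu\,\phi(\overline\alpha-R\overline w).
\]
Lemma \ref{lem:relaxed} gives $w(\infty)\le d(1+C\rho)+\err$.

Finally combine \eqref{eq:split}, \eqref{eq:batches}, \eqref{eq:random} and \eqref{eq:telescope}. For $s=+1$ they give $\E D_i(1)\le e^{C\eps}w_i(\infty)+\err$, which proves the first claim. For $s=-1$, since $x_*+\tilde z_{K'-1}=\alpha(\infty)-Rw(\infty)$, they give
\[
\E U(1)\ge e^{-C\eps}\Big(|\alpha(\infty)|-\sum_jp_{j0}w_j(\infty)\Big)-\err\ge e^{-C\eps}u(1+C\rho)-\err .\qedhere
\]
\end{proof}

\subsection{Completing the Proofs of Theorems \ref{thm:main} and \ref{thm:empty} and Their Corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $U(1)\le|A(\infty)|$, $\E e^{|A(\infty)|}\le\exp(2e^\Lambda)$ and $\ell\le e^\Lambda$. Hence $\E[U(1)(U(1)-1)]\le\E\psi(U(1))+\err$. Now apply Propositions \ref{prop:lower} and \ref{prop:upper}. Choose $C_0$ so that the negligible terms are at most $e^{-\Lambda}$. Since $\eps\le\rho\le2C_0^{6/5}\Lambda^{6/5}\delta^{1/10}$, a large $C_*$ ensures that $C\rho\le\eta$ and $e^{C\eps}\le1+\eta$.
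\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
The upper bound follows from \eqref{eq:mainU} and Markov's inequality. For the lower bound we may assume $u(t+4\kappa)\ge e^{-\Lambda}$. Since $\eta\le\kappa$, the interval $[t,t+4\kappa]\subset[0,1]$ contains $\lceil\kappa/\eta\rceil$ consecutive intervals of length $2\eta$. Since $u\le e^\Lambda$, on one of them $u$ decreases by at most the factor $e^{2\Lambda\eta/\kappa}=e^{2\kappa}$.

Let $r$ be its midpoint, $v=u(r+\eta)$ and $U=U(r)$. Theorem \ref{thm:main} gives
\[
\E U\ge(1-\kappa)v-e^{-\Lambda},\qquad\E[U(U-1)]\le(1+C\kappa)v^2+e^{-\Lambda}.
\]
With $\theta=1/(1+v)$ we have $1_{\{U>0\}}\ge1-(1-\theta U)^2=(2\theta-\theta^2)U-\theta^2U(U-1)$. Taking expectations,
\[
\PP(\tau>t)\ge\PP(U>0)\ge\phi(v)-C\kappa-2e^{-\Lambda}.
\]
It remains to note that $v\ge u(t+4\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lln}]
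The hypothesis gives $\kappa_n\to0$. It also gives $\Lambda_n\to\infty$, because $\delta_n\ge e^{-\Lambda_n}$. Apply Theorem \ref{thm:empty} at the times $(1\pm\gamma)t_n$. This proves (i). In case (ii) it gives $u_n((1+2\gamma)t_n)\to0$ and $\liminf_n u_n((1-2\gamma)t_n)\ge1$ for all small $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Recall that $1\le2\delta\mu_i$ and that $d_i$ is $\mu_i$-Lipschitz. For $t\le1$, Theorem \ref{thm:main} gives $|\E D_i(t)-d_i(t)|\le C\eta\mu_i$, and Proposition \ref{prop:var} gives $\Var D_i(t)\le4\delta\mu_i^2$. Take a grid in $[0,1]$ with mesh at most $\eta$ and at most $C/\eta$ points. The expected maximum of $|D_i-\E D_i|$ over the grid is at most $C\mu_i\sqrt{\delta/\eta}\le C\eta\mu_i$. Monotonicity of $D_i$ and $d_i$ extends the bound to all times.
\end{proof}

\appendix
\section{Supporting Lemmas and Proofs}\label{sec:app}

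\subsection{Propagation of Concavity}\label{app:class}

\begin{proof}[Proof of Lemma \ref{lem:class}]
Let $\cL_0$ be $\cL$ with $c=0$, which is the generator of the network without arrivals. Let $J(x)$ be the diagonal matrix with entries $J_k(x)=\mu_k1_{\{x_k=0\}}$. Adding a job at $k$ changes the set of busy servers only if $x_k=0$, so
\begin{equation}\label{eq:commute}
\nabla_k\cL f=\cL_0\nabla_kf+J_k\Gamma_kf .
\end{equation}
Write $g$, $\Gamma$ and $H$ for $\nabla S_tf$, $\Gamma S_tf$ and the matrix of second differences of $S_tf$. Then
\begin{equation}\label{eq:gGamma}
\partial_tg=\cL_0g+J\Gamma=\cL_0g+J(P-I)g+Jc,\qquad\partial_t\Gamma=\cL_0\Gamma+(P-I)J\Gamma .
\end{equation}
Transitions do not increase $|x|$. On each set $\{|x|\le n\}$ these are therefore finite linear systems, and their off-diagonal coefficients are nonnegative. Hence $\Gamma\ge0$ is preserved. So is $sg\ge0$, because $sc\ge0$.

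If $s=-1$, then $J\Gamma\ge0$ gives $-\|\nabla f\|\le g\le0$. If $s=+1$, then $J\Gamma\le\mu\Gamma$. So $g$ is bounded by the solution of
\begin{equation}\label{eq:envelope}
\partial_tg^*=\mu\,\big(c+(P-I)g^*\big)
\end{equation}
started from any constant vector that dominates $\nabla f$. In both cases $\|g\|\le\|\nabla f\|+t|\mu|$.

Next apply $\nabla_l$ to the equation for $g_k$. By \eqref{eq:commute} with $c=0$, we have $\nabla_l\cL_0g_k=\cL_0H_{kl}+J_l((P-I)H)_{lk}$. Also
\[
\nabla_l(J_k\Gamma_k)=J_k((P-I)H)_{kl}-1_{\{k=l\}}J_k\Gamma_k(\cdot+e_k).
\]
With $F=J(P-I)$ this gives
\[
\partial_tH=\cL_0H+FH+HF^T-\diag\big(J_k\Gamma_k(\cdot+e_k)\big).
\]
The flow of $\cL_0$ takes averages of the matrices $H(x)$, and the flow of $H\mapsto FH+HF^T$ is $H\mapsto e^{tF}He^{tF^T}$. Both preserve negative semidefiniteness, and the last term is negative semidefinite. By the Trotter and Duhamel formulas, $H$ remains negative semidefinite.

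Finally, $w_t=(S_tf)(\cdot+e_j)=S_tf+g_j$ satisfies $\partial_tw_t=\cL w_t+J_j\Gamma_j\ge\cL w_t$. Hence $w_t\ge S_tw_0$.
\end{proof}

\subsection{The Variance Bound}

\begin{proof}[Proof of Proposition \ref{prop:var}]
As before take $T=t=1$, $c=e_i$ and $f=0$. First let $A$ be deterministic, and treat simultaneous arrivals one at a time. Let $f_r(x)$ be the expected number of service completions at $i$ in $(r,1]$ given $Q(r)=x$. Put $g=\nabla f_r$, $\Gamma=\Gamma f_r$ and $g_0=0$. By \eqref{eq:envelope} and \eqref{eq:green}, $0\le g_k\le\delta\mu_i$. The martingale $D_i(r)+f_r(Q(r))$ gives
\begin{equation}\label{eq:qv}
\Var D_i(1)=\E\int_0^1\sum_{j:Q_j>0}\mu_j\sum_{l=0}^Np_{jl}\,(c_j+g_l-g_j)^2(Q-e_j)\,dr .
\end{equation}

Define $\Phi_r(x)=\sum_kx_k\,g_k(x-e_k)^2$. If $x_j>0$ and $x'=x-e_j+e_l$, then
\[
\Phi(x')-\Phi(x)=\sum_k(x-e_j)_k\big[g_k^2(x'-e_k)-g_k^2(x-e_k)\big]+(g_l^2-g_j^2)(x-e_j).
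\]
Each bracket is at least $2g_k(x-e_k)[g_k(x'-e_k)-g_k(x-e_k)]$. The average of this last difference over $l$, with weights $p_{jl}$, is $\nabla_k\Gamma_j(x-e_j-e_k)$. Therefore
\begin{align*}
\cL_0\Phi(x)\ge{}&\sum_k2x_k\,(g_k\cL_0g_k)(x-e_k)-\sum_{j:x_j\ge2}2\mu_j\,g_j(x-e_j)\,\nabla_j\Gamma_j(x-2e_j)\\
&+\sum_{j:x_j\ge1}\mu_j\sum_{l=0}^Np_{jl}\,(g_l^2-g_j^2)(x-e_j).
\end{align*}
Between arrivals, \eqref{eq:gGamma} holds with time reversed, so
\[
\partial_r\Phi(x)=-\sum_k2x_k\,(g_k\cL_0g_k)(x-e_k)-\sum_{j:x_j=1}2\mu_j\,(g_j\Gamma_j)(x-e_j).
\]
Add these relations and use $\nabla_j\Gamma_j(x-2e_j)\le\Gamma_j(x-e_j)$. By the definition of $\Gamma$,
\[
(\partial_r+\cL_0)\Phi(x)\ge\sum_{j:x_j>0}\mu_j\Big[\sum_{l=0}^Np_{jl}(g_l-g_j)^2-2c_jg_j\Big](x-e_j).
\]

When a job arrives at $l$ and finds the state $x$, the process $\Phi_r(Q(r))$ jumps up by $g_l(x)^2$, with $g$ taken just after the arrival. Let $\Sigma$ be the sum of these jumps. Since $\Phi$ vanishes before the first arrival and at time $1$, Dynkin's formula and \eqref{eq:qv} give
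\begin{equation}\label{eq:vardet}
\Var D_i(1)+\E\Sigma\le\E\int_0^1\mu_i1_{\{Q_i>0\}}\big(1+2(Pg)_i(Q-e_i)\big)\,dr\le(1+2\delta\mu_i)\,\E D_i(1).
\end{equation}

For a general input, apply \eqref{eq:vardet} conditionally on $A$. Deleting one arrival decreases $\E[D_i(1)\mid A]$ by the conditional mean of the corresponding $g_l(x)$. By the Poincar\'e inequality and the Mecke formula for Poisson processes \cite[Chapters 4 and 18]{LP}, the variance of a square-integrable function of a Poisson process is at most the expected sum, over its points, of the squared change caused by deleting that point. Hence $\Var\E[D_i(1)\mid A]\le\E\Sigma$, and the result follows from the law of total variance.
\end{proof}

\subsection{Additional Proofs}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Take $T=1$, and let $i$ attain the maximum in the definition of $\delta$. Put $y=(\E D-d)/\mu$ and $p=p_t(i,\cdot)$. Since $p=e_i-R\,\E D$,
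\[
y'=p-\phi(q)=-R(\mu y)+q\,\phi(q).
\]
Duhamel's formula and $q\ge\phi(q)$ give
\[
y_i(t)\ge\int_0^tp_{t-r}(i,i)\,\phi(q_i(r))^2\,dr .
\]
By \eqref{eq:green}, $\int_0^{1/2}p_t(i,i)\,dt\ge\delta/2$. If $y_i(1/2)>\delta/4$, we are done. Otherwise $\int_0^{1/2}\phi(q_i)\ge\delta/4$, and so $\int_0^{1/2}\phi(q_i)^2\ge\delta^2/8$. Integrating the last display over $t\in[0,1]$ then gives $\sup_{t\le1}y_i(t)\ge(\delta/2)(\delta^2/8)$.
\end{proof}

\end{document}
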